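\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{prop}{Proposition}
\newtheorem{clm}{Claim}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Overcrowding and persistence for band-limited GAFs]{Sharp Overcrowding and Persistence Asymptotics for Zeroes of Band-Limited Gaussian Analytic Functions}
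\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that a stationary Gaussian function has more zeroes in $[-T,T]$ than its bandwidth prescribes, or fewer than its spectral gap prescribes. This probability is known to be $e^{-\Theta(T^2)}$. We compute the constant in the exponent, at every density of zeroes, for overcrowding when the spectrum is an interval and for undercrowding when it is a symmetric pair of intervals. In particular, a real process with spectrum $\pm[B,A]$ stays positive on $[0,T]$ with probability
\[
\exp\big(-(A+B)^2(\theta\cot\theta-\log\sin\theta)\,T^2+O(T\log T)\big),\qquad \theta=\tfrac\pi2\tfrac{A-B}{A+B}.
\]
The error term is small enough to locate the window in which the decay turns from exponential to Gaussian, as asked by Feldheim, Feldheim and Priya.
\end{abstract}

\maketitle

\section{Introduction}

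A stationary Gaussian function whose spectrum lies in an interval of length one is entire, and in the long run it has at most one zero per unit length. A real function with a spectral gap must in addition change sign at a certain minimal rate. The mean and the typical fluctuations of the number of zeroes are well understood; see \cite{F13,F18} for complex zeroes in a long rectangle and \cite{ABF} for real zeroes. At the other end of the scale are the events on which one of these two laws fails on a long interval.

In this paper we find the sharp logarithmic asymptotics of the probabilities of these events. We treat overcrowding of real and complex zeroes (Theorem~\ref{thm:over}), undercrowding (Theorem~\ref{thm:under}), and persistence across a spectral gap (Theorem~\ref{thm:pers}). The constants are explicit, and depend on the spectral measure only through its support. For spectra with several bands we obtain the correct order of decay, down to the transition window (Theorem~\ref{thm:gen}).

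\subsection{Discussion}
Exponential concentration of the number of real zeroes was proved by Basu, Dembo, Feldheim and Zeitouni \cite{BDFZ}. Priya \cite{Priya} showed that extreme overcrowding is much rarer. Feldheim, Feldheim and Priya \cite{FFP} then found the exact densities at which the decay changes from $e^{-cT}$ to $e^{-cT^2}$ (Theorem~\ref{thm:FFP} below). They asked for tight bounds near these densities \cite[Problem 1]{FFP}.

The extreme form of undercrowding is \emph{persistence}, the event that the process stays positive. Its probability is governed by the spectral measure near the origin \cite{FFN}. Feldheim, Feldheim, Jaye, Nazarov and Nitzan \cite{FFJNN} proved that a spectral gap forces decay at least as fast as $e^{-cT^2}$, and that this order is correct for compact spectrum. A lower bound of this order in discrete time is due to Krishna and Krishnapur \cite{KK}. To the best of our knowledge, in none of these problems was the constant in front of $T^2$ known, or known to exist.

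Sharp constants are available for ensembles with an explicit joint density of zeroes. Zeitouni and Zelditch \cite{ZZ} proved a large deviation principle for random polynomials. For the planar Gaussian entire function, Nishry \cite{Nish} computed the hole probability, and Ghosh and Nishry \cite{GN} discovered a forbidden region next to the hole. The functional that we evaluate is an analogue on the line of the rate function of \cite{ZZ}, and we too find a forbidden region.

Our proofs use no joint density of zeroes. The upper bounds combine a Jensen-type formula with a covariance determinant, a scheme that goes back to \cite{ST,Nish} and is related to the one in \cite{FFP}. We pass from a real band-pass process to a complex one as in \cite{Logan,EN}. There are two new ingredients. The first is an explicit family of extremal potentials. The second is a way to realize each of them by multiplying $\sin\pi z$ by a rational function. This reduces the upper and the lower bound to one and the same Cauchy determinant.

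\subsection{Definitions}
Let $p\ge0$ be a bounded function with compact support, and set
\[
r(t)=\int_\R e^{-2\pi it\lm}p(\lm)\,d\lm .
\]
We consider two models with \emph{spectral density} $p$. In the \emph{complex case}, $f$ is the stationary Gaussian analytic function (GAF) with $\E f(z)\overline{f(w)}=r(z-\bar w)$. We fix $a<b$, and denote by $N(T)$ the number of zeroes of $f$ in $[-T,T]\times[a,b]$. In the \emph{real case}, $p$ is even, $f$ is the real centered Gaussian process with $\E f(x)f(y)=r(x-y)$, and $N(T)$ is the number of its zeroes in $[-T,T]$. In both cases $f$ is an entire function, whose zero set we denote by $Z_f$. We put $\beta=1$ in the real case and $\beta=2$ in the complex case.

We say that $p$ is \emph{regular on an interval} $S$ if $p(\lm)\ge c\dist(\lm,\partial S)^\alpha$ on $S$, for some $c>0$ and $\alpha\ge0$.

Next we define the rate functions. For $0\le t\le 1$ write $t'=\sqrt{1-t^2}$ and
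\[
K(t)=\int_0^{\pi/2}\frac{dx}{\sqrt{1-t^2\sin^2x}},\qquad \p(t)=tK(t),\qquad \p^*(t)=tK(t').
\]
Fix $\ka\in(1,\infty]$. A parameter $k$ ranges over $(0,1)$ if $\ka=\infty$, and over $(0,\cos\frac{\pi}{2\ka}]$ otherwise. For $0\le t\le1$ define $j(t)\in[k,1]$ by
\begin{equation}\label{eq:j}
j(t)=k\quad(\ka=\infty),\qquad\qquad t=\frac{2\ka}{\pi}\,j(t)\arccos\frac{k}{j(t)}\quad(\ka<\infty).
\end{equation}
Let $q=q(k)$ be the zero in $(0,1]$ of $\Psi(x)=\int_0^x\big(\p(t)-\p(j(t))\big)dt$, and let $q=1$ if there is none. Put
\begin{equation}\label{eq:seta}
s(k)=\frac\pi{k'}\int_0^q\p(j(t))\,dt,\qquad
\eta(k)=\frac1{k'}\Big(1+\int_0^q\big(\p^*(j(t))-\p^*(t)\big)dt\Big).
\end{equation}
We shall see that $\eta(k)$ takes all finite values in $(1,\ka]$. We shall also see that there is a continuous convex function $\Lambda_\ka$, vanishing at $1$, which has a supporting line of slope $4s(k)$ at $\eta(k)$ for every $k$. These properties determine $\Lambda_\ka$.

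\subsection{Results}
Our starting point is the following result, stated in our normalization.

\begin{thma}[\cite{FFP}]\label{thm:FFP}
In the real case, let $[B,A]$ be the smallest subinterval of $[0,\infty)$ such that $p$ is supported in $\pm[B,A]$. There is $c>0$ such that, for all small $\ep>0$ and large $T$,
\[
\Pro\big(N(T)\ge(4A-\ep)T\big)\ge e^{-C(\ep)T},\qquad
\Pro\big(N(T)\ge(4A+\ep)T\big)\le e^{-c(\ep/\log\ep)^4T^2}.
\]
The same two bounds hold for the events $N(T)\le(4B+\ep)T$ and $N(T)\le(4B-\ep)T$, respectively.
\end{thma}

In the next two theorems the bandwidth is normalized to $1$. For a band $S$ of another length, one replaces $T$ by $|S|T$.

\begin{thm}\label{thm:over}
Suppose that $p$ is regular on an interval of length $1$ and vanishes outside it. Then, uniformly for $\eta$ in bounded subsets of $[1,\infty)$,
\[
-\log\Pro\big(N(T)\ge2\eta T\big)=
\begin{cases}
\frac12\Lambda_\infty(\eta)\,T^2+O(T\log T)&\text{in the real case,}\\[2pt]
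\Lambda_\infty(\eta)\,T^2+O(T^{3/2})&\text{in the complex case.}
\end{cases}
\]
Moreover, $\Lambda_\infty(1+\ep)\sim\dfrac{4\pi^2}{4\log2-1}\,\ep^2$ as $\ep\to0$.
\end{thm}

\begin{rmk}
We have $\Lambda_\infty(\eta(k))=2s(k)\eta(k)-\pi^2q^2/(2k'^2)$. If $kK(k)\ge1$ then $q=1$, and this becomes
\[
\eta=\frac{kK(k')}{k'},\qquad \Lambda_\infty(\eta)=\frac{4\pi k^2K(k)K(k')-\pi^2}{2k'^2}.
\]
\end{rmk}

\begin{rmk}
In the real case, for spectrum $[-A,A]$ and $\sqrt{T\log T}\ll m\ll T$, the theorem gives
\[
-\log\Pro\big(N(T)\ge4AT+m\big)\sim\frac{\pi^2}{8\log2-2}\,m^2 .
\]
The constant does not depend on the process.
\end{rmk}

The proof also shows that overcrowding empties two intervals, of length proportional to $T$, next to $[-T,T]$.

\begin{cor*}
In the real case of Theorem~\ref{thm:over}, let $\eta=\eta(k)$. Let $\mathcal K\subset\C$ be a compact set that avoids $[-1,1]$ and the rays $\pm[1/k',\infty)$. Conditioned on $N(T)\ge2\eta T$, with probability tending to $1$ the function $f$ has $O(\log T)$ zeroes in $T\mathcal K$.
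\end{cor*}

We turn to spectral gaps. In the next theorem the threshold $4BT$ of Theorem~\ref{thm:FFP} corresponds to $\eta=1$.

\begin{thm}\label{thm:under}
In the real case, suppose that $p$ is regular on $[B,A]$ and vanishes outside $\pm[B,A]$, where $B>0$ and $A-B=1$. Let $\ka=A+B$. Then, uniformly for $\eta\in[1,\ka]$,
\[
-\log\Pro\big(N(T)\le2(\ka-\eta)T\big)=\Lambda_\ka(\eta)\,T^2+O(T\log T).
\]
Moreover, $\Lambda_\ka(1+\ep)\sim c_\ka\ep^2$ as $\ep\to0$, with $c_\ka\in(0,\infty)$ given by \eqref{eq:ckappa}.
\end{thm}

At $\eta=\ka$ the rate is an elementary function. Write
\[
\Phi(\theta)=\theta\cot\theta-\log\sin\theta .
\]

\begin{thm}\label{thm:pers}
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item In the real case, suppose that $p$ is regular on $[B,A]$ and vanishes outside $\pm[B,A]$, where $0<B<A$. Then
\[
-\log\Pro\big(f>0\text{ on }[0,T]\big)=(A+B)^2\,\Phi\Big(\frac\pi2\cdot\frac{A-B}{A+B}\Big)T^2+O(T\log T).
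\]
\item Let $(f_n)$ be a real centered stationary Gaussian sequence. Suppose that its spectral density on $\R/\Z$ is bounded, regular on $[B,1-B]$ and zero elsewhere, where $0<B<\frac12$. Then
\[
-\log\Pro(f_1>0,\dots,f_n>0)=\tfrac12\,\Phi\big(\tfrac\pi2-\pi B\big)\,n^2+O(n\log n).
\]
\end{enumerate}
\end{thm}

The last theorem requires nothing of the spectrum away from the relevant edge.

\begin{thm}\label{thm:gen}
In the real case, let $p$ be supported in $\pm[B,A]$, where $0\le B<A$. Let $m\ge C\sqrt{T\log T}$, with $C=C(p)$ large enough.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item If $p$ is regular on some interval $[A-\delta,A]$ and $m\le T$, then
\[
-\log\Pro\big(N(T)\ge4AT+m\big)\asymp m^2 .
\]
\item If $B>0$, $p$ is regular on some interval $[B,B+\delta]$ and $m\le4BT$, then
\[
-\log\Pro\big(N(T)\le4BT-m\big)\asymp m^2 .
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Problem 1 of \cite{FFP} asks for tight bounds on $-\log\Pro(N(T)\ge4AT+T^\gamma)$, $0\le\gamma\le1$. The lower bound obtained there is $T^{4\gamma-2-o(1)}$. By Theorem~\ref{thm:gen}, the answer for $\gamma>\frac12$ is $T^{2\gamma}$. For $\gamma\le\frac12$ we get the upper bound $CT\log T$ by monotonicity, and \cite{BDFZ} gives the lower bound $cT$ when $r$ is integrable. We do not remove this last logarithm. Nor do we compute the constants for spectra with more bands.
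\end{rmk}

The paper is organized as follows. In Section~\ref{sec:prof} we construct the extremal potentials. In Section~\ref{sec:est} we prove the two estimates on which everything rests, Propositions~\ref{prop:up} and~\ref{prop:ball}. The theorems are deduced in Sections~\ref{sec:over}, \ref{sec:under} and~\ref{sec:gen}. Appendices~\ref{app:disc} and~\ref{app:carl} prove two technical lemmas, and Appendix~\ref{app:rate} evaluates the rate functions.

\section{The Extremal Profiles}\label{sec:prof}

We construct a density $\mu$ and two potentials $v$ and $W$. One should think of $\mu$ as the density of zeroes on the rare event, and of $e^{v}$ as the size of $|f|$ on that event. The function $W$ is the test function that will show this strategy to be optimal. Integrals without limits are over $\R$, with respect to Lebesgue measure.

\subsection{Preliminaries}
Let $g\in L^{3/2}_{\rm loc}(\R)$ be real, with $g(x)=O(x^{-2})$ and $\int g=0$. Its potential
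\[
U^g(z)=\int\log|z-x|\,g(x)\,dx
\]
is continuous on $\C$, harmonic off $\R$, and vanishes at infinity. It satisfies $\partial_yU^g(x+i0)=\pi g(x)$. For two such functions we have $\int U^gh=\int U^hg$ and $\int U^gg\le0$.

Fix $\ka$, $k$ and $T$, and put $L=T/k'$. For $0<j<1$ let
\[
P_j(z)=\frac{jL^2}{\sqrt{(L^2-z^2)(j'^2L^2-z^2)}},\qquad \im z>0,
\]
with the branch that is positive at $0$. Let $g_j=\re P_j$ on $\R$ and $W_j=-U^{g_j}$. Since $P_j=O(z^{-2})$, we have $\int g_j=0$ and $\partial_xW_j=-\pi\im P_j$. Thus $W_j$ is even, and non-increasing on $[0,\infty)$. With $u=u(x)=\sqrt{|1-x^2/L^2|}$, we have
\begin{equation}\label{eq:table}
\begin{array}{lll}
|x|<j'L:\quad & g_j=\dfrac{j}{u\sqrt{u^2-j^2}},\quad & W_j=\pi L\p(j),\\[10pt]
j'L<|x|<L: & g_j=0, & |W_j'|=\dfrac{\pi j}{u\sqrt{j^2-u^2}},\\[10pt]
|x|>L: & g_j=-\dfrac{j}{u\sqrt{u^2+j^2}}, & W_j=0 .
\end{array}
\end{equation}
Also
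\begin{equation}\label{eq:mass}
\int_{-L}^Lg_j=2L\p^*(j),\qquad \int W_j=\pi^2jL^2 .
\end{equation}
The second identity follows by comparing $W_j(iy)\sim\pi jL^2/y$ with the Poisson integral of $W_j$.

\subsection{The construction}
By \eqref{eq:j}, the ratio $t/j(t)$ is increasing, and it reaches $1$ at some $t\le1$. Hence $\Psi$ first strictly decreases and then strictly increases. It follows that $q$ is well defined and continuous in $k$, and that
\begin{equation}\label{eq:q}
k\le j(q)\le q,\qquad \Psi(q)\le0,\qquad \Psi(q)=0\ \text{ if }q<1 .
\end{equation}
Put $\ell_1=q'L$ and $\ell_2=j(q)'L$, so that $0\le\ell_1\le\ell_2\le T<L$. We call the two intervals $T<|x|<L$ the \emph{gaps}. Define
\[
g=\int_0^qg_{j(t)}\,dt,\qquad \omega=1-\int_0^qg_t\,dt,\qquad \mu=\omega+g,
\]
\[
W=-U^g=\int_0^qW_{j(t)}\,dt,\qquad W^0=\int_0^qW_t\,dt,\qquad v=U^{\mu-1}=W^0-W .
\]
The cost of the profile is
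\[
I=-\int v\,(\mu+1).
\]
By scaling, $I=\lm(k)T^2$, where $\lm(k)$ does not depend on $T$. Below we write $s=s(k)$ and $\eta=\eta(k)$.

\begin{prop}\label{prop:prof}
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item $W$ is even and non-increasing on $[0,\infty)$. It equals $sT$ on $[-\ell_2,\ell_2]$, and it is positive on $\C$ except on the rays $\pm[L,\infty)$, where it vanishes.
\item $v\le0$ on $\C$, and $v(x)=0$ for real $|x|\ge L$.
\item $\mu\ge0$. We have $\mu\le\ka$ on $(-T,T)$, $\mu=\ka$ for $\ell_2<|x|<T$, $\mu=0$ on the gaps, and $\mu\le1$ for $|x|>L$. Also $g\le\mu$ on $(-T,T)$, $g=0$ on the gaps, and $g\le0$ for $|x|>L$.
\item $\int_{-T}^T\mu=2\eta T$, and $\eta\ge1/k'$.
\item $\int v\mu=\int W-\int W\mu$, and $I=\int W\mu-\frac12\pi^2q^2L^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from \eqref{eq:table} and the minimum principle. Integrating \eqref{eq:table} gives
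\[
\omega=\frac{\sqrt{(u^2-q^2)_+}}{u}\quad(|x|<L),\qquad \omega=\frac{\sqrt{u^2+q^2}}{u}\quad(|x|>L).
\]
In particular $\omega\ge0$, and $\omega=0$ for $\ell_1<|x|<L$. On $(-L,L)$ we have $g\ge0$, with $g=0$ on the gaps. For $|x|>L$ we have $0\le-g\le q/u\le\omega$. Hence $\mu\ge0$.

Suppose that $\ka<\infty$ and $|x|<T$, so that $u>k$. Changing variables by \eqref{eq:j},
\[
g(x)=\frac{2\ka}{\pi u}\int_k^{\min(u,j(q))}\frac{j}{\sqrt{u^2-j^2}}\Big(\arccos\frac kj+\frac{k}{\sqrt{j^2-k^2}}\Big)dj .
\]
Over $[k,u]$, the two terms of the integrand contribute $\frac\pi2(u-k)$ (integrate by parts) and $\frac\pi2k$. So $g\le\ka$, with equality for $\ell_2<|x|<T$.

We now prove (b). For $|x|\le\ell_1$ we have $v=\pi L\Psi(q)\le0$. On $[\ell_1,\ell_2]$ the function $W$ is constant and $W^0$ decreases, so $v\le0$ there. On $(T,L)$, \eqref{eq:table} gives
\[
|W'|\ge\frac{\pi q}u\ge\frac{\pi\sqrt{q^2-u^2}}{u}=|(W^0)'| .
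\]
Thus $v$ increases on $(T,L)$ to $v(L)=0$. By the maximum principle, if $v$ were positive somewhere in $\C$, it would attain its maximum at a real point with $\ell_2<|x|<T$. Such points exist only when $\ka<\infty$, and there $\partial_yv=\pi(\ka-1)>0$, a contradiction.

By \eqref{eq:q}, $v$ vanishes for $|x|<\ell_1$ and for $|x|>L$. At these points $\pi(\mu-1)=\partial_yv\le0$, which completes the proof of (c). We also see that $v\omega\equiv0$.

The first part of (d) follows from \eqref{eq:mass} and \eqref{eq:seta}. The second holds because $\int(\mu-1)=0$, while $\mu=0$ on the gaps and $\mu\le1$ beyond them.

Finally $W^0=U^{\omega-1}$, so $\int W^0(\mu-1)=\int v(\omega-1)=-\int v$. That is, $\int W^0\mu=\int W$. Both identities in (e) follow, since $\int W^0=\frac12\pi^2q^2L^2$ by \eqref{eq:mass}.
\end{proof}

The function $\eta(k)$ is continuous. It tends to $1$ as $k\to0$, and $s(k)\to0$ (Appendix~\ref{app:rate}). If $\ka=\infty$, then $\eta(k)\to\infty$ as $k\to1$, by (d). If $\ka<\infty$ and $k=\cos\frac\pi{2\ka}$, then $q=j(q)=1$, so $\ell_2=0$ and $\eta=\ka$. Hence $\eta(k)$ takes exactly the finite values in $(1,\ka]$.

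From now on we assume $\eta(k)\le\eta_0$ for a fixed $\eta_0$, so that $L\le\eta_0T$, and we take $T$ large. The letters $C,c$ denote positive constants that may depend on $\ka$, $\eta_0$, $p$, $a$, $b$ and on previously chosen constants, but \emph{not on $k$ or $T$}.

\begin{clm}\label{clm:reg}
We have
\begin{equation}\label{eq:dens}
|g|+|\mu-1|\le C\sum_{e\in\{\pm T,\pm L\}}\sqrt{\frac{T}{|x-e|}},\qquad\text{and}\qquad |g|+|\mu-1|\le\frac{CT^2}{x^2}\ \text{ for }|x|\ge2L .
\end{equation}
The functions $v$ and $W$ have total variation at most $CT$ on $\R$, and
\begin{equation}\label{eq:hold}
|v(z)-v(w)|+|W(z)-W(w)|\le C\sqrt{T|z-w|}\qquad(z,w\in\C).
\end{equation}
\end{clm}

\begin{proof}
For $|x|>L$ we have $|\mu-1|\le|g|\le\min(u^{-1},u^{-2})$. On $(-L,L)$ we have $|\mu-1|\le1+g$. Here $g\le\ka$ if $\ka<\infty$, while $g\le g_k\le L/\sqrt{T^2-x^2}$ on $(-T,T)$ if $\ka=\infty$. This gives \eqref{eq:dens}. Both $W$ and $W^0$ are unimodal and bounded by $CT$, which bounds the variations. Lastly, \eqref{eq:hold} follows from \eqref{eq:dens} and the inequality
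\[
\int\log\Big(1+\frac{\delta}{|z-x|}\Big)\frac{dx}{\sqrt{|x-e|}}\le C\sqrt\delta,
\]
applied with $\delta=|z-w|$ at the points $z$ and $w$.
\end{proof}

\section{Two Probability Estimates}\label{sec:est}

\subsection{Preliminaries}

\subsubsection{Gaussian tools}
For $h(z)=\int\hat h(\lm)e^{-2\pi i\lm z}d\lm$, write $\|h\|_p^2=\int|\hat h|^2/p$ for the Cameron--Martin norm. We use four standard facts about centered Gaussian elements; see \cite{Lif}. Here $\mathcal B$ is a closed symmetric convex set.
\begin{itemize}
\item (Anderson) Adding an independent centered Gaussian term cannot increase the probability of $\mathcal B$.
\item (\v Sid\'ak) For jointly Gaussian real variables, $\Pro(|\zeta_i|\le\ep_i\ \forall i)\ge\prod_i\Pro(|\zeta_i|\le\ep_i)$.
\item (Cameron--Martin) $\Pro(f-h\in\mathcal B)\ge e^{-\|h\|_p^2}\,\Pro(f\in\mathcal B)$. In the real case $h$ must be real on $\R$.
\item (Fernique) An almost surely finite seminorm has a Gaussian tail.
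\end{itemize}

Suppose that $p$ is supported in $[-\frac12,\frac12]$. Then $\E|f(z)|^2\le Ce^{2\pi|\im z|}$, so the function $|f(z)|^2e^{-2\pi|\im z|}(1+|z|)^{-4}$ is almost surely integrable over $\C$. By subharmonicity and Fernique's theorem,
\begin{equation}\label{eq:Theta}
\Theta:=\sup_{z\in\C}\frac{|f(z)|e^{-\pi|\im z|}}{(1+|z|)^2}\quad\text{satisfies}\quad\Pro(\Theta>T^2)\le e^{-cT^4}.
\end{equation}

\subsubsection{Discretizing the profile}
Let $\mu_1$ be the restriction of $\mu$ to $[-T,T]$. A finite set $X\subset[-T-1,T+1]$ is \emph{admissible} if its points are $T^{-2}$-separated and
\[
\#\big(X\cap(-\infty,x]\big)=\int_{-\infty}^x\mu_1+O(1)\qquad\text{uniformly in }x .
\]
By \eqref{eq:dens}, an interval of $\mu_1$-mass at least $\frac12$ has length at least $c/T$. So successive quantiles of $\mu_1$ form an admissible set. We write $\sinc z=\frac{\sin\pi z}{\pi z}$.

\begin{lem}\label{lem:disc}
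Let $X$ be admissible. After adding to $X$ at most $C$ half-integers from $(T^3,2T^3)$, one can find a set $\Sigma\subset\Z\cap[-2T^3,2T^3]$ with $\#\Sigma=\#X$, containing all integers $|l|\le L+2$, with the following properties.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item The entire function
\[
E(z)=\frac{\sin\pi z}{\pi}\cdot\frac{\prod_{x\in X}(z-x)}{\prod_{l\in\Sigma}(z-l)}
\]
satisfies
\[
T^{-C}d(z)\,e^{v(z)}\le|E(z)|\le T^Cd(z)\,e^{v(z)}\qquad(|\im z|\le2),
\]
where $d(z)$ is the minimum of $1$ and the distance from $z$ to $Z_E=X\cup(\Z\setminus\Sigma)$.
\item We have $\sum_{x\in X}v(x)=\int v\mu+O(T)$, and the matrix $M=(\sinc(x-l))_{x\in X,\,l\in\Sigma}$ satisfies
\[
\log|\det M|^2=\int v(\mu-1)+O(T\log T).
\]
\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{app:disc}. For $x\in Z_E$ let $E_x(z)=E(z)/\big(E'(x)(z-x)\big)$. This function equals $1$ at $x$ and vanishes on the rest of $Z_E$. By (i),
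\begin{equation}\label{eq:lag}
|E_x(z)|\le\frac{T^Ce^{v(z)-v(x)}}{1+|z-x|}\qquad(|\im z|\le2).
\end{equation}

A polynomial factor takes care of densities that vanish at the edges. Let $\Pi(z)=\prod_\nu(1-z/\nu)$, where $\nu$ runs over the first $n_0$ integers above $3T^3$, and $n_0\ge2+\alpha/2$ is fixed. All zeroes of $\Pi$ are zeroes of $E$, and $c\le|\Pi(z)|\le C$ for $|z|\le2T^3$.

\begin{lem}\label{lem:Pi}
Let $p$ be regular on $[-\frac12,\frac12]$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item If $h$ has exponential type at most $\pi$ and vanishes on $Z_\Pi$, then $\|h/\Pi\|_p\le T^C\sup_\R|h|$.
\item For every admissible set $X$,
\[
\log\det\big(r(x-\tilde x)\big)_{x,\tilde x\in X}\ge\int v(\mu-1)-CT\log T .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sup_\R|h|=1$. Then $|h/\Pi|\le T^C(1+|x|)^{-n_0}$ on $\R$; near the zeroes of $\Pi$ this follows from the maximum principle. So the Fourier transform of $h/\Pi$ has $n_0-2$ continuous derivatives, all bounded by $T^C$. It is supported in $[-\frac12,\frac12]$ by the Paley--Wiener theorem. Therefore it is at most $T^C(\frac12-|\lm|)^{n_0-2}$, which proves (i).

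In (ii) we may enlarge $X$ as in Lemma~\ref{lem:disc}, since each added point multiplies the determinant by at most $r(0)$. For a vector $(\alpha_x)$,
\[
\sum\alpha_x\bar\alpha_{\tilde x}\,r(x-\tilde x)=\sup_{\|h\|_p\le1}\Big|\sum\alpha_xh(x)\Big|^2 .
\]
Apply (i) to the functions $\sum_{l\in\Sigma}b_l\sinc(z-l)$ with $\sum|b_l|^2=1$, which are bounded by $1$ on $\R$. We find that the covariance matrix dominates $T^{-C}DMM^*D$, where $D=\operatorname{diag}(1/\Pi(x))$. Since $\#X\le CT$, the claim follows from Lemma~\ref{lem:disc}(ii).
\end{proof}

\subsection{The upper estimate}
We use the following form of Carleman's formula, proved in Appendix~\ref{app:carl}.

\begin{lem}\label{lem:carl}
If $f\not\equiv0$ is entire and $|f(z)|\le\Theta(1+|z|)^2e^{\pi|\im z|}$ for some $\Theta<\infty$, then
\[
\sum_{z\in Z_f}W(z)\le\int W-\int g\log|f| .
\]
\end{lem}

\begin{prop}\label{prop:up}
Let $p$ be supported in $[-\frac12,\frac12]$ and regular on a subinterval of length $\delta\le1$. Fix $C_0$. Then for $|t|\le C_0T^2$,
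\[
\Pro\Big(\sum_{z\in Z_f}W(z)\ge\int W\mu+t\Big)\le\exp\Big(-\delta\beta\Big(\frac I2+t\Big)+CT\log T\Big).
\]
\end{prop}

\begin{proof}
By \eqref{eq:Theta} we may restrict to the event $\Theta\le T^2$. By Proposition~\ref{prop:prof}(c), the function $\mu_1-g$ is non-negative. Its integral is $2\eta T$, and its tails obey \eqref{eq:dens}. Hence $\int(\mu_1-g)\log|f|\le CT\log T$. By Lemma~\ref{lem:carl} and Proposition~\ref{prop:prof}(e), the event in question implies
\begin{equation}\label{eq:Y}
Y:=\int\mu_1\log^+\frac1{|f|}\ \ge\ -\int v\mu+t-CT\log T .
\end{equation}

For $0<\tau<1$ let $X_\tau$ be the set of points $x\in(-T,T)$ with $\delta\int_{-\infty}^x\mu_1\in\tau+\Z$. Then
\[
\delta Y=\int_0^1\sum_{x\in X_\tau}\log^+\frac1{|f(x)|}\,d\tau .
\]
The set $\delta X_\tau$ is admissible for the profile with the same $k$ and with $\delta T$ in place of $T$. The covariance matrix of $f$ on $X_\tau$ is that of $f(\cdot/\delta)$ on $\delta X_\tau$. The latter process has a density that is regular on an interval of length $1$, and translating the spectrum does not change the determinant. So, by Lemma~\ref{lem:Pi}(ii), the logarithm of this determinant is at least
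\[
\delta^2\int v(\mu-1)-CT\log T\ \ge\ \delta\int v(\mu-1)-CT\log T .
\]
Thus the density of the vector $(f(x))_{x\in X_\tau}$ is at most $\exp\big(-\frac{\delta\beta}2\int v(\mu-1)+CT\log T\big)$.

Let $\gamma=\beta(1-1/T)$. The integral of $\max(1,|y|^{-\gamma})$ over $\{y\in\R^\beta:|y|\le T^5\}$ is at most $T^C$. Jensen's inequality in $\tau$ now gives
\[
\E\big[e^{\gamma\delta Y};\,\Theta\le T^2\big]\le\exp\Big(-\frac{\delta\beta}2\int v(\mu-1)+CT\log T\Big).
\]
We apply Markov's inequality to \eqref{eq:Y}. Replacing $\gamma$ by $\beta$ changes the exponent by $O(T)$, and $\int v\mu-\frac12\int v(\mu-1)=-\frac12I$. The proposition follows.
\end{proof}

\subsection{The lower estimate}
Let $\mathcal N=\{z:|\re z|\le T+1,\ |\im z|\le1\}$.

\begin{prop}\label{prop:ball}
Let $p$ be supported in $[-\frac12,\frac12]$. For every fixed $D$,
\[
\Pro\big(|f|\le T^{-D}e^{v}\text{ on }\mathcal N\big)\ge\exp\Big(-\frac\beta2I-CT\log T\Big).
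\]
\end{prop}

\begin{proof}
Since $p$ is bounded, Anderson's inequality reduces the claim to the case of constant density. So let $f(z)=\sum_{\nu\in\Z}\xi_\nu\sinc(z-\nu)$, with independent standard Gaussians $\xi_\nu$, real or complex. Fix an admissible set, and let $X$, $\Sigma$, $E$ be as in Lemma~\ref{lem:disc}. By the sampling formula, for $\nu\in\Z\setminus\Sigma$,
\[
E_\nu(z)=\sinc(z-\nu)+\sum_{l\in\Sigma}E_\nu(l)\sinc(z-l).
\]
Hence $f=f_1+f_2$, where
\[
f_2=\sum_{\nu\notin\Sigma}\xi_\nu E_\nu,\qquad f_1(z)=\sum_{l\in\Sigma}\big(\xi_l-f_2(l)\big)\sinc(z-l)=\sum_{x\in X}f(x)E_x(z).
\]
The last equality holds because $f_2$ vanishes on $X$, and $(E_x)_{x\in X}$ is a basis of the span of the functions $\sinc(z-l)$, $l\in\Sigma$. Let $D'$ be a large constant.

\emph{Step 1: making $f_2$ small.} For $\nu\notin\Sigma$ we have $v(\nu)=0$, so $|E'(\nu)|\ge T^{-C}$. For $z\in\mathcal N$ we have $|z|\le0.6\cdot2L$, and
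\[
\sum_{\nu\notin\Sigma,\,|\nu|>2L}\xi_\nu E_\nu(z)=-E(z)\sum_{i\ge0}a_i\Big(\frac z{2L}\Big)^i,\qquad
a_i=\sum_{\nu\notin\Sigma,\,|\nu|>2L}\frac{\xi_\nu}{\nu E'(\nu)}\Big(\frac{2L}\nu\Big)^i .
\]
All the variables $a_i$, and all $f_2(l)$ with $l\in\Sigma$, have variance at most $T^C$. Consider the event $\mathcal E$ that
\[
|\xi_\nu|\le T^{-D'}\ \ (\nu\notin\Sigma,\ |\nu|\le2L),\qquad |a_i|\le T^{-D'}(3/2)^i\ \ (i\ge0),\qquad |f_2(l)|\le1\ \ (l\in\Sigma).
\]
We apply \v Sid\'ak's inequality to real and imaginary parts. The conditions on $a_i$ with $i\ge C\log T$ cost a constant factor in total. Each of the remaining $O(T)$ conditions costs at most a power of $T$. Thus $\Pro(\mathcal E)\ge e^{-CT\log T}$. On $\mathcal E$ we have $|f_2|\le\frac12T^{-D}e^v$ on $\mathcal N$.

\emph{Step 2: making $f_1$ small.} Condition on $(\xi_\nu)_{\nu\notin\Sigma}$, and assume that $\mathcal E$ holds. The vector $(f(x))_{x\in X}$ is the image of $(\xi_l-f_2(l))_{l\in\Sigma}$ under $M$. Consider the box
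\[
|f(x)|\le T^{-D'}e^{v(x)},\qquad x\in X .
\]
On this box \eqref{eq:lag} gives $|f_1|\le\frac12T^{-D}e^v$ on $\mathcal N$. It also gives $|f_1(l)|\le1$, hence $|\xi_l|\le2$, for $l\in\Sigma$. So the conditional density of $(f(x))$ on the box is at least $c^{\#X}|\det M|^{-\beta}$. By Lemma~\ref{lem:disc}(ii), the conditional probability of the box is at least
\[
\exp\Big(\beta\int v\mu-\frac\beta2\int v(\mu-1)-CT\log T\Big)=\exp\Big(-\frac\beta2I-CT\log T\Big).\qedhere
\]
\end{proof}

We may now center the ball at a function of our choice.

\begin{clm}\label{clm:shift}
Let $p$ be supported in $[-\frac12,\frac12]$ and regular there. Let $h$ have exponential type at most $\pi$, vanish on $Z_\Pi$, and satisfy $\sup_\R|h|\le T^C$. In the real case assume that $h$ is real on $\R$. Then there is $C_1$ such that, for every fixed $D$,
\[
\Pro\big(|T^{C_1}f-h/\Pi|\le T^{-D}e^v\text{ on }\mathcal N\big)\ge\exp\Big(-\frac\beta2I-CT\log T\Big).
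\]
\end{clm}

\begin{proof}
By Lemma~\ref{lem:Pi}(i) we can choose $C_1$ with $\|T^{-C_1}h/\Pi\|_p\le1$. Now use the Cameron--Martin inequality and Proposition~\ref{prop:ball}.
\end{proof}

\section{Theorem \ref{thm:over}: Overcrowding}\label{sec:over}

Here $\ka=\infty$. In the complex case we multiply $f$ by an exponential and translate it vertically. This preserves regularity, and lets us assume that the spectrum is $[-\frac12,\frac12]$ and that $a<0<b$.

\subsection{The upper bound}
By Proposition~\ref{prop:prof}, $W=s(k)T$ on $[-T,T]$ and $\int W\mu=2s(k)\eta(k)T^2$. In the real case, the event $N(T)\ge2\tilde\eta T$ therefore implies
\[
\sum_{z\in Z_f}W(z)\ge\int W\mu+2s(k)\big(\tilde\eta-\eta(k)\big)T^2 .
\]
In the complex case $W\ge s(k)T-C\sqrt T$ on the rectangle, by \eqref{eq:hold}. So the same inequality holds up to $O(T^{3/2})$. Proposition~\ref{prop:up} gives, for all $k$ and bounded $\tilde\eta$,
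\begin{equation}\label{eq:overU}
-\log\Pro\big(N(T)\ge2\tilde\eta T\big)\ge\frac\beta2\Big(\lm(k)+4s(k)\big(\tilde\eta-\eta(k)\big)\Big)T^2-\mathrm{Err},
\end{equation}
where $\mathrm{Err}$ is $CT\log T$ in the real case and $CT^{3/2}$ in the complex case.

\subsection{The lower bound}
Let $n=\lceil2\eta(k)T\rceil$. Let $X$ consist of the $n$ points that divide $[-T,T]$ into $n+1$ intervals of equal $\mu$-mass. This set is admissible, and its distance from $\pm T$ is at least $c/T$. Apply Claim~\ref{clm:shift} to $h=E$.

On the circles of radius $T^{-3}$ around these $n$ points we have $|E/\Pi|\ge T^{-C}e^v$. If $D$ is large, Rouch\'e's theorem shows that $f$ has exactly one zero inside each circle. In the real case this zero is real, by symmetry. Hence
\begin{equation}\label{eq:overL}
-\log\Pro\big(N(T)\ge2\eta(k)T\big)\le\frac\beta2\lm(k)T^2+CT\log T .
\end{equation}

\subsection{Conclusion}\label{sec:concl}
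Compare \eqref{eq:overU} with \eqref{eq:overL}, written for another parameter $\tilde k$, and let $T\to\infty$. We get
\begin{equation}\label{eq:supp}
\lm(\tilde k)\ge\lm(k)+4s(k)\big(\eta(\tilde k)-\eta(k)\big)\qquad\text{for all }k,\tilde k .
\end{equation}
So $\lm(k)$ is a convex function of $\eta(k)$, with a supporting line of slope $4s(k)$. By Proposition~\ref{prop:prof}(e) we have $0\le\lm(k)\le2s(k)\eta(k)$, which tends to $0$ as $k\to0$. Therefore $\Lambda_\infty$ exists, and $\lm(k)=\Lambda_\infty(\eta(k))$.

Taking $\tilde\eta=\eta(k)$ in \eqref{eq:overU} proves the theorem for $\eta>1$. The case $\eta=1$ follows from the case $\eta=1+1/T$ by monotonicity. The behaviour of $\Lambda_\infty$ near $1$ is computed in Appendix~\ref{app:rate}. \qed

\begin{proof}[Proof of the Corollary]
By Proposition~\ref{prop:prof}(a) and scaling, $W\ge cT$ on $T\mathcal K$. Suppose that $N(T)\ge2\eta T$ and that $f$ has $C_2\log T$ zeroes in $T\mathcal K$. Then the event of Proposition~\ref{prop:up} occurs with $t=cC_2T\log T$. For large $C_2$, its probability is negligible compared with the lower bound \eqref{eq:overL}.
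\end{proof}

\section{Theorems \ref{thm:under} and \ref{thm:pers}: Undercrowding and Persistence}\label{sec:under}

Let $A-B=1$ and $\ka=A+B$. Let $G$ be the complex GAF with spectral density $p(\lm+\ka/2)$, restricted to $[-\frac12,\frac12]$. Comparing covariances, we may assume that
\[
f(x)=2\re\big(e^{-i\pi\ka x}G(x)\big),\qquad x\in\R .
\]
We apply the estimates of Section~\ref{sec:est} to $G$, with $\beta=2$.

\subsection{The upper bound}
If $f$ has few zeroes, then the argument of $G$ must turn quickly, and so $G$ must have many zeroes.

\begin{clm}\label{clm:phase}
Almost surely,
\[
\sum_{z\in Z_G}W(z)\ge\int W\mu+sT\big(2(\ka-\eta)T-N(T)-1\big).
\]
\end{clm}

\begin{proof}
Almost surely $G$ has no real zeroes, and by \eqref{eq:Theta} it belongs to the Cartwright class. Since $\pm\frac12$ lie in its spectrum, $\log\E|G(iy)|^2\sim2\pi|y|$ as $y\to\pm\infty$. So $G$ almost surely has type exactly $\pi$ in both half-planes. A function of the Cartwright class with equal types in the two half-planes satisfies
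\[
G(z)=G(0)\lim_{R\to\infty}\prod_{w\in Z_G,\ |w|<R}(1-z/w);
\]
see \cite[Lecture 17]{Levin}. Thus $|(\arg G)'(x)|\le\sum_{w\in Z_G}|\im w|/|x-w|^2$. As $W$ is the Poisson integral of its values on $\R$,
\[
\int W\,|(\arg G)'|\le\pi\sum_{w\in Z_G}W(w).
\]

The function $f$ vanishes whenever $\vartheta(x)=\pi\ka x-\arg G(x)$ lies in $\frac\pi2+\pi\Z$. So $\vartheta$ increases by at most $\pi(N(T)+1)$ over any subinterval of $[-T,T]$. The sets $\{W>t\}\cap[-T,T]$ are intervals, and $W\le sT$. Integrating over $t$ gives $\int_{-T}^TW\vartheta'\le\pi sT(N(T)+1)$. Altogether,
\[
\sum_{w\in Z_G}W(w)\ge\ka\int_{-T}^TW-sT\big(N(T)+1\big).
\]
Finally, $(\ka-\mu)(sT-W)=0$ on $(-T,T)$ by Proposition~\ref{prop:prof}. Hence $\ka\int_{-T}^TW=\int W\mu+2sT^2(\ka-\eta)$.
\end{proof}

By Proposition~\ref{prop:up}, for all $k$ and all $\tilde\eta\in[1,\ka]$,
\begin{equation}\label{eq:underU}
-\log\Pro\big(N(T)\le2(\ka-\tilde\eta)T\big)\ge\Big(\lm(k)+4s(k)\big(\tilde\eta-\eta(k)\big)\Big)T^2-CT\log T .
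\end{equation}

\subsection{The lower bound}
We place the zeroes of $E$ on zeroes of $\cos\pi\ka z$, so that the product of the two functions has double zeroes. A small perturbation then moves these off the real line.

Let $\Gamma=\frac1\ka(\Z+\frac12)$, and let $H(x)=\int_{-\infty}^x(\ka-\mu)\mathbf 1_{[-T,T]}$. Let $\Gamma_0$ be the set of points $\gamma\in\Gamma\cap[-T,T]$ with $\lfloor H(\gamma)\rfloor>\lfloor H(\gamma-\frac1\ka)\rfloor$. Since $0\le\ka-\mu\le\ka$, the counting function of $\Gamma_0$ is $H+O(1)$, and $\#\Gamma_0\le2(\ka-\eta)T$. Therefore
\[
X=\big(\Gamma\cap[-T-1,T+1]\big)\setminus\Gamma_0
\]
is admissible. Let $E$ be the corresponding function. For each $x$ in this set $X$, the product $E(z)\cos\pi\ka z$ has a double zero at $x$, so it has a constant sign on the real points near $x$. Let
\[
h_2=\sum_{x\in X}\pm e^{v(x)}E_x,
\]
with the signs chosen so that $h_2(x)\sin\pi\ka x$ has that same sign. By \eqref{eq:lag}, $|h_2|\le T^Ce^v$ for $|\im z|\le2$. For a constant $D_1$, put $\rho=T^{-D_1}$ and
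\[
f_0(z)=\frac{E(z)\cos\pi\ka z+\rho^3h_2(z)\sin\pi\ka z}{\Pi(z)} .
\]

\begin{clm}\label{clm:few}
Let $D_1$ be large enough. Suppose that $F$ is entire, real on $\R$, and satisfies $|F-f_0|\le\rho^4e^v$ within distance $1/T$ of $[-T,T]$. Then $F$ has at most $2(\ka-\eta)T$ zeroes in $[-T,T]$.
\end{clm}

\begin{proof}
In this neighbourhood, at distance at least $\rho$ from $\Gamma$, we have
\[
|E(z)\cos\pi\ka z|\ge T^{-C}\rho^2e^v,\qquad |\Pi F-E\cos\pi\ka z|\le T^C\rho^3e^v .
\]
So every zero of $F$ in $[-T,T]$ is within $\rho$ of some $\gamma\in X\cup\Gamma_0$. If $\gamma\in\Gamma_0$, then Rouch\'e's theorem gives exactly one zero within $\rho$ of $\gamma$.

Now let $\gamma\in X$. By \eqref{eq:hold}, $v$ varies by $O(1)$ on the disc of radius $1/T$ around $\gamma$. By Cauchy's estimate, the derivative of $h_2(z)\sin\pi\ka z$ near $\gamma$ is at most $T^Ce^{v(\gamma)}$. Hence, on $(\gamma-\rho,\gamma+\rho)$, this function keeps its sign and has modulus at least $\frac12e^{v(\gamma)}$. The two terms of $f_0$ do not have opposite signs on this interval. So $|f_0|\ge c\rho^3e^v$ there, and $F$ does not vanish.
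\end{proof}

Apply Claim~\ref{clm:shift} to $G$, with $h=E+i\rho^3h_2$ and $D$ large. On $\R$ we have $\re(e^{-i\pi\ka x}h/\Pi)=f_0$. So on the event of that claim, the entire function $F=\frac12T^{C_1}f$ satisfies the hypothesis of Claim~\ref{clm:few}. Hence
\begin{equation}\label{eq:underL}
-\log\Pro\big(N(T)\le2(\ka-\eta(k))T\big)\le\lm(k)T^2+CT\log T .
\end{equation}
As in Section~\ref{sec:concl}, the bounds \eqref{eq:underU} and \eqref{eq:underL} imply \eqref{eq:supp}, and then $\lm(k)=\Lambda_\ka(\eta(k))$. Together with Appendix~\ref{app:rate}, this proves Theorem~\ref{thm:under}. \qed

\subsection{Persistence}
In Appendix~\ref{app:rate} we show that
\begin{equation}\label{eq:end}
\Lambda_\ka(\ka)=4\ka^2\,\Phi\Big(\frac\pi{2\ka}\Big).
\end{equation}
By symmetry, $\Pro(f>0\text{ on }[-T,T])=\frac12\Pro(N(T)=0)$. So part (i) of Theorem~\ref{thm:pers} is the case $\eta=\ka$ of Theorem~\ref{thm:under}, after rescaling and replacing $T$ by $T/2$.

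For part (ii), put $\ka=1/(1-2B)$. The sequence $(-1)^if_i$ is distributed as $F(i/\ka)$, where $F$ is a real process whose density is supported in $[-\frac12,\frac12]$ and is regular there. Let $T=(n-1)/(2\ka)$, and let $X$ be the progression of $n$ points from $-T$ to $T$ with step $1/\ka$. We must estimate the probability that $F$ takes prescribed alternating signs on $X$.

Take the profile with $\eta(k)=\ka$, so that $\mu=\ka$ on $(-T,T)$ and $X$ is admissible. If the signs alternate, then $F$ has a zero between any two consecutive points of $X$. Since $W$ has variation at most $CT$, this gives
\[
\sum_{z\in Z_F}W(z)\ge\ka\int_{-T}^TW-CT=\int W\mu-CT .
\]
By Proposition~\ref{prop:up}, the probability is at most $\exp(-\frac12I+CT\log T)$. Claim~\ref{clm:shift}, applied to $h=\sum_{x\in X}\pm e^{v(x)}E_x$ with the prescribed signs, gives the matching lower bound. Finally, $\frac12I=\frac12\Phi(\frac\pi{2\ka})(n-1)^2$ by \eqref{eq:end}. \qed

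\section{Theorem \ref{thm:gen}: General Spectra}\label{sec:gen}

By convexity and Appendix~\ref{app:rate}, $\Lambda_\ka(1+\ep)\asymp\ep^2$ on bounded ranges of $\ep$. So it suffices to bound $-\log\Pro$ from below by $cm^2-CT\log T$, and from above by $Cm^2+CT\log T$.

\subsection{Upper bounds on the probability}
In (i), rescale so that $A=\frac12$. In (ii), decrease $A$ to the maximum of the support of $p$, and rescale so that $A-B=1$. Proposition~\ref{prop:up} needs regularity only on a subinterval, and Claim~\ref{clm:phase} uses only that the endpoints lie in the spectrum. So the proofs of \eqref{eq:overU} and \eqref{eq:underU} apply, with the main term multiplied by the length of that subinterval. Taking $\tilde\eta=\eta(k)=1+m/(2T)$ gives $-\log\Pro\ge cm^2-CT\log T$.

\subsection{Lower bounds on the probability}
We may assume $\delta\le A/2$. Rescale so that the given edge interval has length $1$, and denote its center by $\varkappa/2$. We choose a real function $f_0$ whose spectrum lies in this interval and its reflection.

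In (i) we have $\varkappa=2A-1$. Take the profile with $\ka=\infty$ and $\eta=1+(m+4)/(2T)$, and take $X$ and $E$ as in Section~\ref{sec:over}. Let
\[
f_0(z)=E(z)\cos(\pi\varkappa z+\phi)/\Pi(z).
\]
Since $\#X\le CT$, we can choose $\phi$ so that the zeroes of the cosine are at distance at least $T^{-2}$ from $X$. Then $f_0$ has at least $2\eta T+2\varkappa T-3\ge4AT+m$ zeroes in $[-T+T^{-2},T-T^{-2}]$. By Rouch\'e's theorem, as before, they survive any real perturbation of size $T^{-D}e^v$, for $D$ large.

In (ii) we have $\varkappa=2B+1$. Take the profile with $\ka=\varkappa$ and $\eta=1+m/(2T)$, and let $f_0$ be the function of Claim~\ref{clm:few}. Any real perturbation of $f_0$ of size $T^{-D}e^v$, for $D$ large, has at most $2(\ka-\eta)T=4BT-m$ zeroes in $[-T,T]$.

In both cases $\|f_0\|_p\le T^C$, by Lemma~\ref{lem:Pi}(i) applied to each of the two bands. Let $R=2A\ge1$. The process $f(z/R)$ has spectrum in $[-\frac12,\frac12]$. The profile at scale $RT$ has potential $Rv(z/R)$ and cost $R^2I$. Since $Rv\le v$, Proposition~\ref{prop:ball} shows that, for every fixed $D$, we have $|f|\le T^{-D}e^v$ within distance $1/T$ of $[-T,T]$ with probability at least
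\[
\exp\big(-\tfrac12R^2I-CT\log T\big).
\]
Shifting by $T^{-C}f_0$ with the Cameron--Martin inequality gives $-\log\Pro\le Cm^2+CT\log T$. \qed

\appendix

\section{Discretization of the profile}\label{app:disc}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
Let $\sigma=1$ on $[-L,L]$ and $\sigma=1-\mu$ elsewhere. Then $0\le\sigma\le1$ and $\mu_1-\sigma=\mu-1$. Put $F(x)=\int_{-\infty}^x\sigma$. Let $\Sigma$ consist of the integers $|l|\le T^3$ with $\lfloor F(l)\rfloor>\lfloor F(l-1)\rfloor$, together with all integers $|l|\le L+2$. By \eqref{eq:dens}, its counting function is $F+O(1)$.

Since $\int\sigma=\int\mu_1$, the sizes of $X$ and $\Sigma$ differ by $O(1)$. We make them equal by adding half-integers to $X$, or integers to $\Sigma$, from $(T^3,2T^3)$. The signed measure
\[
\tau=\sum_{x\in X}\delta_x-\sum_{l\in\Sigma}\delta_l-(\mu-1)\,dx
\]
then has total mass zero, and its distribution function is $O(\min(1,T^3/|x|))$.

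(i) We have $\log|E(z)|=\log|\pi^{-1}\sin\pi z|+v(z)+\int\log|z-x|\,d\tau(x)$. Let $\ep=T^{-3}$, and split
\[
\log|z-x|=\log\max(|z-x|,\ep)+\log\min(|z-x|/\ep,1).
\]
After integration by parts, the integral of the first term is at most, in absolute value,
\[
C\int_{|z-x|>\ep}\min\Big(1,\frac{T^3}{|x|}\Big)\frac{dx}{|z-x|}\le C\log T .
\]
In the second term, the continuous part of $\tau$ contributes $O(1)$ by \eqref{eq:dens}. At most one point $x\in X$ and one point $l\in\Sigma$ lie within $\ep$ of $z$. They contribute $\log(|z-x|/\ep)$ and $-\log(|z-l|/\ep)$. Since $|\sin\pi z|\asymp\dist(z,\Z)$ for $|\im z|\le2$, part (i) follows.

(ii) The variation of $v$ is at most $CT$, so integration by parts gives
\[
\sum_{x\in X}v(x)=\int v\mu_1+O(T)=\int v\mu+O(T),\qquad \sum_{l\in\Sigma}v(l)=\int v\sigma+O(T)=\int v+O(T).
\]
By continuity we may assume that $X\cap\Z=\emptyset$. Cauchy's formula for $\det\big(\frac1{x-l}\big)$ yields
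\[
|\det M|^2=\prod_{x\in X}\frac{|\sin\pi x|}{\pi}\cdot\frac{\prod_{x\in X}|E'(x)|}{\prod_{l\in\Sigma}|E(l)|}.
\]
By (i), $|E'(x)|=T^{O(1)}e^{v(x)}$ and $|E(l)|=T^{O(1)}d(l)\,e^{v(l)}$. The points $x\in X$ with $\dist(x,\Z)<\ep$ correspond one-to-one to the points $l\in\Sigma$ with $d(l)<\ep$. For such a pair, $|\sin\pi x|\asymp d(l)$. All other factors $|\sin\pi x|$ and $d(l)$ are $T^{O(1)}$. Since $\#X\le CT$,
\[
\log|\det M|^2=\sum_{x\in X}v(x)-\sum_{l\in\Sigma}v(l)+O(T\log T).\qedhere
\]
\end{proof}

\section{A Carleman-type inequality}\label{app:carl}

\begin{proof}[Proof of Lemma~\ref{lem:carl}]
Here $T$ and $k$ are fixed, and constants may depend on them and on $f$. Let $V(z)=\log|f(z)|-\pi|\im z|$. Then $V\le C\log(2+|z|)$, and $\frac1{2\pi}\Delta V$ is the counting measure of $Z_f$ minus Lebesgue measure on $\R$.

For small $\ep>0$ put $W_\ep=(W-\ep|\im z|)_+$. Since $W(z)\le C|\im z|/|z|^2$ for large $z$, the function $W_\ep$ is supported in a disc of radius $C\ep^{-1/2}$. It equals $W-\ep|\im z|$ near $[-L,L]$, and it is subharmonic off $\R$. Hence
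\[
\tfrac1{2\pi}\Delta W_\ep=\tau_\ep-g_\ep(x)\,dx,
\]
where $\tau_\ep\ge0$ is carried by $\C\setminus\R$, and
\[
g_\ep=g+\ep/\pi\ \text{ on }(-L,L),\qquad g_\ep=\min(g+\ep/\pi,0)\ \text{ elsewhere}.
\]
The total mass of $\Delta W_\ep$ is zero, so $\tau_\ep(\C)=\int(g_\ep-g)=O(\ep^{1/2})$. By Green's identity,
\[
\sum_{z\in Z_f}W_\ep(z)-\int W_\ep=\int V\,d\tau_\ep-\int g_\ep\log|f|\le C\ep^{1/2}\log\frac1\ep-\int g_\ep\log|f| .
\]
The function $g\log|f|$ is integrable. Locally this holds because $g\in L^{3/2}_{\rm loc}$. At infinity it holds because $\int|\log|f||/(1+x^2)<\infty$ for functions of the Cartwright class \cite[Lecture 16]{Levin}. Now let $\ep\to0$, using monotone convergence on the left and dominated convergence on the right.
\end{proof}

\section{Evaluation of the rate functions}\label{app:rate}

\subsection*{Near the threshold}
By \eqref{eq:j} we have $j(t)=kJ(t/k)$. Here $J\equiv1$ if $\ka=\infty$, and otherwise $J$ is the inverse of $x\mapsto\frac{2\ka}\pi x\arccos\frac1x$. Let $Q$ be the positive zero of $\int_0^Q(t-J(t))\,dt$. It exists and is unique, because $t/J(t)$ increases from $0$ to $\ka>1$.

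We use the expansions
\[
\p(t)=\tfrac\pi2t+O(t^3),\qquad \p^*(t)=t\log\tfrac4t+O\big(t^3\log\tfrac1t\big).
\]
The first shows that $q/k\to Q$ as $k\to0$. It also shows that the equation $\Psi(q)=0$ implies $\int_0^q(j(t)-t)\,dt=O(k^4)$. So the terms containing $\log(4/k)$ in \eqref{eq:seta} cancel to leading order, and
\[
s(k)\sim\frac{\pi^2Q^2}4k^2,\qquad \eta(k)-1=(e_\ka+o(1))k^2,\qquad e_\ka=\frac12+\int_0^Q\big(t\log t-J(t)\log J(t)\big)dt .
\]
Since $\eta(k)\ge1/k'$, we have $e_\ka\ge\frac12$, and $\eta(k)\to1$ only when $k\to0$. Integrating the slope $4s(k)$ gives $\Lambda_\ka(1+\ep)\sim c_\ka\ep^2$, where
\begin{equation}\label{eq:ckappa}
c_\ka=\frac{\pi^2Q^2}{2e_\ka}.
\end{equation}
For $\ka=\infty$ we have $Q=2$ and $e_\infty=2\log2-\frac12$, so $c_\infty=4\pi^2/(4\log2-1)$.

\subsection*{At the persistence endpoint}
Let $\theta=\pi/(2\ka)$ and $k=\cos\theta$. Then $q=1$ and $L=T/\sin\theta$. Also $g=\mu=\ka$ on $(-T,T)$, and $g=0$ on the gaps. Since $W$ vanishes on $\pm[L,\infty)$, it is the Green potential of $\ka\mathbf 1_{[-T,T]}$ in the complement of these rays. The Green function of this domain is given on $(-L,L)$ by
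\[
\mathcal G_L(L\sin\phi,L\sin\psi)=\log\left|\frac{\cos\frac{\phi+\psi}2}{\sin\frac{\phi-\psi}2}\right| .
\]
By Proposition~\ref{prop:prof}(e),
\[
I=\ka^2\mathcal J(L)-\tfrac12\pi^2L^2,\qquad \mathcal J(L)=\iint_{[-T,T]^2}\mathcal G_L(x,y)\,dx\,dy .
\]

To compute $\mathcal J$, fix $T$ and let $L$ vary, with $\theta=\arcsin(T/L)$. At fixed $x,y$ we have
\[
\partial_L\mathcal G_L=\frac{1+\sin\phi\sin\psi}{L\cos\phi\cos\psi},
\]
so $\mathcal J'(L)=4L\theta^2$. As $L\to\infty$ we have $\mathcal G_L=\log(2L/|x-y|)+o(1)$, so $\mathcal J(L)=4T^2\big(\log\frac LT+\frac32\big)+o(1)$. The function $2L^2\theta^2+4T^2\Phi(\theta)$ has the same derivative and the same asymptotics, so it equals $\mathcal J(L)$. Since $2\ka^2\theta^2=\pi^2/2$, we obtain $I=4\ka^2\Phi(\theta)T^2$, which is \eqref{eq:end}.

\end{document}
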